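# A SHORT PROOF OF THE RECIPROCITY LAW FOR GAUGE GROUPS.

Claude

*Autonomous unpublished manuscript*

## Introduction

Starting from a characteristic class of degree $2p$ for a Lie group $G$, Brylinski [**Br**] attached to each closed oriented manifold $X$ of dimension $k\le p$ a class in the differentiable Deligne cohomology of the gauge group $Map(X,G)$. He also stated a reciprocity law: if the manifold bounds in a complex manifold of complex dimension $k$, then the class is canonically trivial on the maps which extend holomorphically. For $k=1$ and $p=2$ this is the Segal-Witten law for loop groups. These statements are Theorems 5.1, 5.2 and 5.3 of [**Br**]. In this paper we deduce all three from the formula for the boundary of a product of two singular chains (Theorems 3.2, 3.3 and 3.4).

The argument indicated in [**Br**], which continues [**Br-ML1**] [**Br-ML2**], rests on Beilinson's characteristic classes [**Be**] and on transgression in Deligne cohomology; the proof of the reciprocity law is not written out there. Transgression and its Stokes formula have since been constructed with Čech cocycles and triangulations [**G-T**] [**FR**], with simplicial forms [**D-L**], and with differential cochains [**H-S**]. In these theories, integration over a manifold lowers the weight by the dimension of that manifold. The reciprocity law needs a better bound, since it integrates over a manifold of dimension $k+1$ and allows a loss of only $k$.

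Our method is to integrate over all singular chains at once. The loss of weight is then bounded by the rank of the maps in the group, whatever the dimension of the chain (Lemma 3.1). One Leibniz formula now gives the classes, the reciprocity law and the independence of choices. We need no coverings, no Hodge theory and no cohomological result about infinite-dimensional manifolds beyond the Poincaré lemma. Beilinson's theorem is replaced by the classical Chern-Weil theorem.

The tools are not new. The pairs in §1 are the differential characters of Cheeger and Simons [**C-S**], in the form used in [**D-H-Z**] and in Karoubi's multiplicative cohomology (see [**F-N**]). The forms in §2 are those of Bott, Shulman and Stasheff [**B-S-S**], as presented by Dupont [**Du**]; for another approach to the resulting lifts see [**D-L-W**]. The definition of transgression by a slant product is that of Hopkins and Singer [**H-S**, §§3.4-3.5], which is the closest earlier work. Our contribution is the reduction of the three theorems to Lemma 3.1 and formula (3-4).

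The input of Brylinski's construction is a lift of the characteristic class to holomorphic Deligne cohomology. We prove the theorems for every complex Lie group and every such lift, and so in particular for Beilinson's. We construct a canonical lift of every characteristic class of a linear algebraic group. For an arbitrary complex Lie group the existence of a lift, which is taken for granted in [**Br**], is a real hypothesis. We show in §4 that it cannot be omitted.

## 1. Cochains for Deligne cohomology

Manifolds are modelled on locally convex spaces, forms are complex-valued, and singular chains are smooth. We divide the Deligne complex of weight $q$ by $(2\pi i)^q$, so that its lattice is $\mathbb Z$, and we put $T=\mathbb C/\mathbb Z$.

Let $E$ be the de Rham complex of sheaves and $F^q$ the subcomplex of forms of degree $\ge q$. On a finite-dimensional complex manifold, let $F^q_{hol}\subseteq F^q$ consist of the smooth forms whose components have type $(r,s)$ with $r\ge q$. For $F$ equal to $F^q$ or $F^q_{hol}$, put

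$$\mathbb Z(F)=Cone(\mathbb Z\to E/F)[-1].$$

Up to the sign of the differential, $\mathbb Z(F^q)$ is the smooth Deligne complex $\mathbb Z(q)^\infty_D$. By the Dolbeault lemma, $\mathbb Z(F^q_{hol})$ is quasi-isomorphic to the holomorphic Deligne complex $\mathbb Z(q)_D$. The inclusion $F^q_{hol}\subseteq F^q$ induces the map from the holomorphic theory to the smooth one.

We view a form as a singular cochain by integration, and write $d$ for the differential of both forms and cochains. On a manifold $Y$ we have the complex of pairs

$$A^m(Y,F)=F^m_Y\oplus C^{m-1}(Y,T),\qquad D(\omega,h)=(d\omega,\ \omega-dh),\tag{1-1}$$

where $F^m_Y$ denotes the global sections of $F$ of degree $m$. On a simplicial manifold $Y_\bullet$, such as $BG$ with $(BG)_n=G^n$, we take total complexes. Thus $d$ then stands for $d+(-1)^r\sum_i(-1)^id_i^*$ on forms or cochains of degree $r$, and (1-1) defines $A(Y_\bullet,F)$.

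For a map $\rho:Y'_\bullet\to Y_\bullet$, the relative complex consists of the pairs $(u,v)\in A^m(Y_\bullet,F)\oplus A^{m-1}(Y'_\bullet,F)$, with

$$D(u,v)=(Du,\ \rho^*u-Dv).\tag{1-2}$$

Relative hypercohomology is defined by the same formula, applied to the sections of Godement resolutions.

**Lemma 1.1.** *There is a natural map $H^m(A(Y_\bullet,F))\to H^m(Y_\bullet,\mathbb Z(F))$, and a compatible map for the relative groups. The first map is bijective if the $Y_n$ are finite-dimensional and paracompact.*

**Proof.** Let $\underline A$ be the sheafification of (1-1). Let $K=\mathbb Z\oplus F\oplus E[-1]$, with differential $(\nu,\omega,\alpha)\mapsto(0,d\omega,\omega-\nu-d\alpha)$. We have maps of complexes of sheaves

$$\mathbb Z(F)\longleftarrow K\longrightarrow\underline A,$$

which send $(\nu,\omega,\alpha)$ to $(\nu,\alpha\bmod F)$ and to $(\omega,\alpha\bmod\mathbb Z)$ respectively.

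The first is onto, and its kernel is the shifted cone of the identity of $F$, which is acyclic. The second commutes with the projections onto $F$. On the kernels of these projections it is the map

$$Cone(\mathbb Z\to E)[-1]\longrightarrow\underline C^\bullet(T)[-1].$$

Every point has a basis of neighborhoods which are convex in a chart. So the Poincaré lemma, for forms and for cochains, shows that each side has a single cohomology sheaf, namely $T$ in degree $1$. The map is the identity on this sheaf.

Both maps are therefore quasi-isomorphisms, and they commute with pull-backs. Sending a cochain to the corresponding section of the Godement resolution of $\underline A$ gives the absolute and relative maps of the statement.

On a finite-dimensional paracompact manifold the sheaves in $F$ are fine. Moreover, the natural map from the cohomology of smooth singular $T$-valued cochains to the sheaf cohomology of $T$ is bijective [**W**, Chapter 5]. The five lemma gives the last assertion for each $Y_n$, and the spectral sequence of the simplicial degree gives it for $Y_\bullet$. ∎

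## 2. Characteristic classes and Chern-Weil forms.

From now on $G$ is a finite-dimensional Lie group. A *smooth lift* of $\kappa\in H^{2p}(BG,\mathbb Z)$ is a class in $H^{2p}(BG,\mathbb Z(p)^\infty_D)$ which maps to $\kappa$. For complex $G$ we define a *holomorphic lift* in the same way, using $\mathbb Z(p)_D$. The complex $K$ gives the exact sequence

$$H^{2p-1}(BG,\mathbb C)\to H^{2p}(BG,\mathbb Z(F))\to H^{2p}(BG,\mathbb Z)\oplus H^{2p}(BG,F)\to H^{2p}(BG,\mathbb C).\tag{2-1}$$

So $\kappa$ has a lift exactly when its complex class is represented by a cocycle in $F^p$, or in $F^p_{hol}$ for a holomorphic lift.

We recall the Chern-Weil theorem in simplicial form. For $(g_1,\dots,g_n)\in G^n$ put $x_i=g_{i+1}\cdots g_n$, with $x_n=1$. Let $R_n$ be the curvature of the connection $\sum_{i=0}^n t_i\,x_i^{-1}dx_i$ on $\Delta_n\times G^n$. For an invariant polynomial $P$ of degree $p$ on the Lie algebra, the forms

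$$\omega_n=\pm\int_{\Delta_n}P(R_n),\tag{2-2}$$

with universal signs, make up a cocycle $\omega_P$ of total degree $2p$ on $BG$. Its class $w(P)\in H^{2p}(BG,\mathbb C)$ is natural in $G$ [**Du**, Chapter 6]. For a compact group, H. Cartan's theorem says that $w$ maps the complex-valued invariant polynomials isomorphically onto $H^*(BG,\mathbb C)$; in particular the odd cohomology vanishes [**Du**, Chapter 8].

**Proposition 2.1.** *If $G$ is a complex linear algebraic group, every $\kappa\in H^{2p}(BG,\mathbb Z)$ has a canonical holomorphic lift. If $G$ is compact, every $\kappa$ has a canonical smooth lift.*

**Proof.** The quotient of a linear algebraic group $G$ by its unipotent radical is the complexification $H_{\mathbb C}$ of a compact group $H$, and the maps $G\to H_{\mathbb C}\leftarrow H$ are homotopy equivalences. Invariant polynomials for $H$ extend uniquely to holomorphic invariant polynomials for $H_{\mathbb C}$. By Cartan's theorem, the complex class of $\kappa$ is therefore $w(P)$ for a unique holomorphic invariant polynomial $P$ pulled back from $H_{\mathbb C}$. Also $H^{2p-1}(BG,\mathbb C)=0$.

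The curvature $R_n$ is the sum of $\sum_i dt_i\wedge x_i^{-1}dx_i$ and of a holomorphic $2$-form on $G^n$ depending on $t$. Each of its terms contains a $(1,0)$-form on $G^n$, so each term of $P(R_n)$ contains at least $p$ of them. Hence $\omega_P$ lies in $F^p_{hol}$. By (2-1) there is a unique lift which maps to $(\kappa,[\omega_P])$.

For a compact group, we restrict the lift constructed for its complexification. ∎

We do not need to compare this lift with Beilinson's, because the theorems below hold for every lift.

## 3. Transgression to gauge groups and the reciprocity law.

Let $X$ be a compact manifold, possibly with boundary. Let $\Gamma$ be a Lie group of smooth maps $X\to G$, under pointwise multiplication, for which evaluation is smooth. The evaluation maps $ev:X\times\Gamma^n\to G^n$ commute with the face maps.

Let $z$ be a singular $j$-chain in $X$, and let $u$ be an $r$-cochain on $G^n$ with values in $\mathbb C$ or $T$. The slant product $u/z$ is the $(r-j)$-cochain on $\Gamma^n$ given by

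$$(u/z)(a)=u(ev_*(z\times a)),\tag{3-1}$$

and is zero if $r<j$. Here $z\times a$ is the usual cross product, obtained by triangulating products of simplices. From $\partial(z\times a)=\partial z\times a+(-1)^jz\times\partial a$ we get

$$(du)/z=u/\partial z+(-1)^j\,d(u/z).\tag{3-2}$$

This also holds for the total differentials on $BG$ and $B\Gamma$, since the slant product commutes with the $d_i^*$ and lowers $r$ by $j$.

If $u$ is a form, Fubini's theorem shows that $u/z$ is again a form, namely the integral of $ev^*u$ along $z$. A form is determined by its integrals over simplices, so (3-2) is then an identity between forms.

**Lemma 3.1.** *Let $k\le p$, and assume one of the following.*

*(a) $X$ has dimension $k$, and $\omega$ is a form in $F^p$ on $G^n$.*

*(b) $G$ is complex, $X$ is a submanifold of a complex manifold $M$ of complex dimension $k$, each element of $\Gamma$ extends holomorphically to some neighborhood of $X$, and $\omega$ is a form in $F^p_{hol}$ on $G^n$.*

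*Then $\omega/z$ lies in $F^{p-k}$ for every chain $z$ in $X$, of any dimension.*

**Proof.** Fix $(x,f)\in X\times\Gamma^n$. The value of $\omega$ at $f(x)$ is a sum of products $\theta_1\wedge\cdots\wedge\theta_p\wedge\beta$, where the $\theta_i$ are covectors, of type $(1,0)$ in case (b). Write $ev^*\theta_i=f^*\theta_i+\theta'_i$, where $f^*\theta_i$ is a covector on $X$ and $\theta'_i$ is a covector on $\Gamma^n$.

The $f^*\theta_i$ lie in a complex vector space of dimension at most $k$. In case (a) this is $T^*_xX\otimes\mathbb C$. In case (b) it is the space of restrictions to $T_xX$ of the $(1,0)$-covectors of $M$, because $f$ has a holomorphic extension. A product of more than $k$ of them is thus zero, so every non-zero term of $ev^*\omega$ contains at least $p-k$ of the $\theta'_i$. Integration along $z$ does not change the degree in the direction of $\Gamma^n$. ∎

Take $F=F^p$ in case (a) and $F=F^p_{hol}$ in case (b). For $c=(\omega,h)\in A^m(BG,F)$ and a $j$-chain $z$, the lemma allows us to put

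$$c/z=(\omega/z,\ (-1)^jh/z)\ \in\ A^{m-j}(B\Gamma,F^{p-k}).\tag{3-3}$$

We then have the Leibniz formula

$$(Dc)/z=c/\partial z+(-1)^jD(c/z).\tag{3-4}$$

Indeed, its first component is (3-2) for $\omega$. By (3-2) for $h$, the second component of each side equals $(-1)^j\omega/z+(-1)^{j-1}h/\partial z-d(h/z)$.

By Lemma 1.1, any lift is represented by a cocycle $c\in A^{2p}(BG,F)$, unique up to a coboundary. By the same lemma, cocycles on $B\Gamma$ define Deligne classes, and coboundaries define the zero class.

**Theorem 3.2.** *Let $\kappa\in H^{2p}(BG,\mathbb Z)$ be equipped with a smooth lift, represented by $c$. Let $X$ be a closed oriented manifold of dimension $k\le p$, with fundamental cycle $z$. Then $c/z$ defines a class*

$$\kappa(X)\in H^{2p-k}(B\,Map(X,G),\mathbb Z(p-k)^\infty_D),$$

*which is independent of the choices of $c$ and $z$.*

**Proof.** We apply (3-4) in case (a). It gives $D(c/z)=0$. It also gives $(De)/z=\pm D(e/z)$ and $c/\partial w=\pm D(c/w)$, for any $e\in A^{2p-1}(BG,F^p)$ and any $(k+1)$-chain $w$ in $X$. ∎

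This class is the transgression of the lift along the evaluation map. Indeed, if $\tilde h$ is a complex cochain lifting $h$, then $(\omega-d\tilde h,\tilde h,\omega)$ is a differential cocycle in the sense of [**H-S**], with complex coefficients. Integration over $X$ is defined there by the slant product of these three entries with a fundamental cycle.

We come to the reciprocity law. Let $G$ be a complex Lie group and $M$ a complex manifold of complex dimension $k\le p$. Let $X\subset M$ be a compact oriented real submanifold of dimension $k+1$, and give $\partial X$ the boundary orientation. Let $\mathcal G$ be the Lie group of smooth maps $X\to G$ which extend holomorphically to some neighborhood of $X$. Of its smooth structure we use only that the evaluation map and the restriction $\rho:\mathcal G\to Map(\partial X,G)$ are smooth.

Let $\kappa$ be equipped with a holomorphic lift, represented by $c\in A^{2p}(BG,F^p_{hol})$. The same pair represents the associated smooth lift, which defines $\kappa(\partial X)$.

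**Theorem 3.3.** *The pull-back of $\kappa(\partial X)$ to $H^{2p-k}(B\mathcal G,\mathbb Z(p-k)^\infty_D)$ is zero.*

**Proof.** Let $z$ be a fundamental chain of $(X,\partial X)$. Then $\partial z$ is a fundamental cycle of $\partial X$, so $c/\partial z$ represents $\kappa(\partial X)$. By (3-1), its pull-back is the slant product $c/\partial z$ formed for the group $\mathcal G$. Formula (3-4) in case (b) gives

$$\rho^*(c/\partial z)=(-1)^kD(c/z)\tag{3-5}$$

in $A(B\mathcal G,F^{p-k})$. ∎

**Theorem 3.4.** *The class $\kappa(\partial X)$ has a canonical preimage in the relative group*

$$H^{2p-k}(B\mathcal G\to B\,Map(\partial X,G),\ \mathbb Z(p-k)^\infty_D).$$

**Proof.** By (3-5), the pair $S(c,z)=(c/\partial z,\ (-1)^kc/z)$ is a cocycle for (1-2). Its first entry represents $\kappa(\partial X)$.

It remains to see that its class is independent of $c$ and $z$. We may change $c$ by a coboundary $De$, with $e\in A^{2p-1}(BG,F^p_{hol})$. We may change $z$ by $y+\partial w$, where $y$ is a $(k+1)$-chain in $\partial X$ and $w$ is a $(k+2)$-chain in $X$. The expression $S$ is additive in each variable, and (3-4) gives

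$$S(De,z)=D\big((-1)^ke/\partial z,\ e/z\big),$$

$$S(c,y+\partial w)=D\big((-1)^kc/y,\ c/w\big).$$

On the right, the first entries lie in $A(B\,Map(\partial X,G),F^{p-k})$ by Lemma 3.1 (a). The second entries lie in $A(B\mathcal G,F^{p-k})$ by Lemma 3.1 (b). ∎

By Proposition 2.1, the three theorems apply to every characteristic class of a complex linear algebraic group. Theorem 3.2 also applies to every characteristic class of a compact group.

**Remarks**

(1) We have not used the compactness of $M$, which is assumed in [**Br**]. Holomorphic extension was used only through its consequence that each differential $df_x$ is the restriction of a complex-linear map on $T_xM$.

(2) For linear algebraic $G$ the theorems also hold with the holomorphic complex $\mathbb Z(p-k)_D$, the groups of maps being given their complex structures. One replaces $E$ by the holomorphic de Rham complex throughout. Lemma 1.1 remains valid, by the holomorphic Poincaré lemma and, for the bijectivity on $BG$, by Theorem B on the Stein manifolds $G^n$. The form $\omega/z$ is holomorphic when $\omega$ is, since evaluation is holomorphic in the group variable.

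## 4. The role of the lift.

We end with two examples concerning the hypotheses of §3. The first shows that a characteristic class of a complex Lie group need not have any lift. In that case it has no Beilinson class, and the construction of $\kappa(X)$ fails already when $X$ is a point.

**Example 4.1.** Let $G$ be the group of upper triangular unipotent complex $3\times3$ matrices, divided by its central subgroup of integer matrices. The center $C\simeq\mathbb C^*$ of $G$ is its commutator subgroup, and $C\to G$ is a homotopy equivalence.

The exponential sequence identifies $H^2(BG,\mathbb Z(1)^\infty_D)$ with the group of smooth characters $G\to\mathbb C^*$. Every character is trivial on $C$. So every Deligne class has image zero in $H^2(BG,\mathbb Z)=H^2(BC,\mathbb Z)\simeq\mathbb Z$.

The second example shows that a smooth lift does not suffice for the reciprocity law.

**Example 4.2.** Let $G=\mathbb C/(\mathbb Z+i\mathbb Z)$, and let $x:G\to\mathbb R/\mathbb Z$ be the real part. The form $dx$ on $G$ represents an integral class of degree $2$ on $BG$. Up to sign, its square is represented by $\omega=dx_1\wedge dx_2$ on $G^2$. By (2-1) this square has a smooth lift which maps to $[\omega]\in H^4(BG,F^2)$.

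Let $X$ be the unit disc in $\mathbb{CP}^1$. Map $V=\mathbb R^2$ to $\mathcal G$ by sending $(s,t)$ to $\zeta\mapsto(s+it)\zeta$. On the unit circle we have $x=s\cos\theta-t\sin\theta$. Integrating over $\theta$, we find that the image of $\kappa(\partial X)$ in $H^3(BV,F^1)$ is represented by

$$d\alpha,\qquad \alpha=\pi(s_1t_2-t_1s_2).$$

Since $BV$ is contractible, the connecting map $d:H^2(BV,E^0)\to H^3(BV,F^1)$ is bijective. The group cocycle $\alpha$ on the abelian group $V$ is not symmetric, so it is not a coboundary. Hence the pull-back of $\kappa(\partial X)$ to $B\mathcal G$ is not zero.
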